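\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\zz}{{\mathbb Z}}
\newcommand{\zq}{{\mathbb Q}}
\newcommand{\zp}{{\mathbb P}}
\newcommand{\fp}{{\mathbb F}_p}
\newcommand{\cl}{{\mathcal L}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title{Finite presentation of $SL_2$ over localizations of $\zz[t,t^{-1}]$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that $SL_2(R)$ is finitely presented for $R=\zz[\frac16,t,\frac1t,\frac1{t-1},\frac1{t+1}]$ and for a family of similar rings. These appear to be the first finitely generated domains of Krull dimension two with this property.
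\end{abstract}

\maketitle

\section{Introduction}

In \cite{krstic}, Krsti\'c and McCool prove that $SL_2(J[t,t^{-1}])$ is not finitely presented for any integral domain $J$. Bux and Wortman \cite{bux} gave a geometric proof for $J=\zz$, and Knudson \cite{knudson} showed that even $H_2(SL_2(\zz[t,t^{-1}]);\zz)$ is not finitely generated. When $J$ is a finite field, the failure is caused by a shortage of places: by a theorem of Stuhler \cite{stuhler}, $SL_2$ of a ring of $S$-integers in a global function field is finitely presented exactly when $|S|\ge3$. With integer coefficients the rings have Krull dimension two, and these results leave open a basic question:

\begin{enumerate}
\item[] Can $SL_2(R)$ be finitely presented when $R$ is a finitely generated domain of Krull dimension two?
\end{enumerate}

We show that it can.

\medskip

\noindent{\bf Theorem \ref{main}}. {\em Let $n\ge3$ and $r\ge3$. Let $a_1,\dots,a_r\in\zz[1/n!]$ have unit differences, and put
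$$R=\zz[1/n!]\bigl[t,(t-a_1)^{-1},\dots,(t-a_r)^{-1}\bigr].$$
Then $SL_2(R)$ is finitely presented. It is generated by elementary matrices, and $K_2(2,R)$ is generated by Steinberg symbols.}

\medskip

Here $K_2(2,R)$ is the kernel of the map from the rank one Steinberg group to $SL_2(R)$. The smallest example has $n=3$ and $\{a_i\}=\{0,1,-1\}$. For $r=1$ the group is not finitely presented, by \cite{krstic}. We do not settle the case $r=2$.

In particular, $SL_2(\zz[t])$ and $SL_2(\zz[t,t^{-1}])$ lie in a finitely presented subgroup of $SL_2(\zq(t))$, and the infinitely many classes found by Knudson span a finitely generated group in its homology. More generally, Rapinchuk asked whether $G(R_0)$ lies in a finitely generated subgroup of $G(\operatorname{Frac}R_0)$, for $G$ reductive and $R_0$ a finitely generated domain (see \cite{abramenko}). For $SL_2$ and subrings of $\zq(t)$ with rational poles, we obtain a finitely presented subgroup (Corollary \ref{embed}).

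Earlier work in dimension two concerns generation rather than relations. Ionin and Semidetnov \cite{ionin} and Abramenko \cite{abramenko2} show that $SL_2$ of Laurent polynomials in two variables is not elementary over most fields. In \cite{abramenko2}, Abramenko also announces joint work with Bux proving that $SL_2(\zz[t,t^{-1}])$ is elementary, and hence finitely generated. We use none of these results. The model for our theorem is Baumslag's finitely presented metabelian group \cite{baumslag}, in which $t$ and $1+t$ are both inverted. It accounts for the upper triangular subgroup, and the difficulty lies in the rest of the group.

The proof shows that the complex $C(R)$ of unimodular rows, studied by Hutchinson \cite{hutchinson}, is connected and simply connected. This is easy once every prime is inverted. We then show that each covering of $C(R)$ extends to $C(R[1/p])$, where $p$ is the least prime not yet inverted. Taking the primes in increasing order is Tate's method for computing $K_2(\zq)$ \cite[\S11]{milnor}. The amalgamated free product decomposition of $SL_2(R[1/p])$ reduces the problem to one edge of a tree (Section \ref{amalgam}). We solve it by lifting the Euclidean algorithm of $R/pR$ to $R$ (Sections \ref{euclid} and \ref{extend}), using some facts about integers smaller than $p$ (Section \ref{small}).

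\section{Amalgamated Free Products}\label{amalgam}

Let $R$ be a domain with fraction field $K$, and let $M$ be a free $R$-module of rank two. The $2$-complex $C(M)$ has vertices $Ke$, $Ke'$ and an edge joining them for each basis $(e,e')$ of $M$. It has a triangle for every three pairwise adjacent vertices. We write $C(R)=C(R^2)$. A basis identifies the vertices with elements of $K\cup\{\infty\}$. It can be chosen so that a given vertex is $\infty$, a given edge is $(0,\infty)$, or a given triangle is $(0,1,\infty)$. The neighbors of $\infty$ are the elements of $R$, and two of them are adjacent when their difference is a unit.

We describe coverings as follows. A {\em local system} $\cl$ on a complex consists of a set $\cl_v$ for each vertex and a bijection along each edge, such that every triangle commutes. A {\em trivialization} of a set $S$ of vertices is a choice of one bijection $\cl_v\to\cl_{v'}$ for each pair $v,v'\in S$, compatible with composition. It {\em respects} an edge if it contains the bijection along that edge. We call $\cl$ {\em trivial} on a subgraph if some trivialization respects all of its edges. On a connected subgraph this trivialization is unique. A nonempty complex is $1$-connected, meaning connected and simply connected, if and only if every local system on it is trivial.

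We use three elementary remarks repeatedly.
\begin{itemize}
\item If three faces of a tetrahedron commute, then so does the fourth.
\item If $\cl$ is trivial on a subgraph, then it extends over the cone on that subgraph.
\item Suppose that several sets of vertices have trivializations which agree on intersections. Each set then has a common fiber, and there is a bijection along each edge of their nerve. Three sets with a common point give a commuting triangle. If this system is trivial on the nerve, then the trivializations have a common extension to the union.
\end{itemize}

Now let $R$ be a localization of $\zz$ or $\zz[t]$, and let $p$ be a prime number which is not a unit of $R$. A bar denotes reduction modulo $p$. The ring $\bar R$ is Euclidean, so $SL_2(R)\to SL_2(\bar R)$ is onto. Given a vertex $\varphi$ of $C(\bar M)$, we can therefore choose a basis $(e,e')$ of $M$ with $\bar e$ spanning $\varphi$. Put $M^\varphi=Re\oplus Rpe'$. This is the set of elements whose reductions lie in $\varphi$.

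The next lemma is a form of the amalgamated free product decomposition of $SL_2(R[1/p])$; see \cite[II.1]{serre} and \cite[Theorem 3.4]{abramenko}.

\begin{lemma}\label{tree}
The intersection $C(M)\cap C(M^\varphi)$ is a graph. Its vertices are the vertices of $C(M)$ whose reduction is equal or adjacent to $\varphi$. Its edges are the edges of $C(M)$ with an endpoint reducing to $\varphi$. Moreover:
\begin{enumerate}
\item If $C(R)$ is $1$-connected and all these graphs are connected, then $C(R[1/p])$ is $1$-connected.
\item Suppose that for all $M$ and $\varphi$, the restriction to this graph of any local system on $C(M^\varphi)$ extends to $C(M)$. Then every local system on $C(R)$ extends to $C(R[1/p])$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(a,b)$ be unimodular in the basis $(e,e')$. In the basis $(e,pe')$, the primitive vector on the same line is $(a,b/p)$ if $\bar b=0$, and $(pa,b)$ otherwise. The first is always unimodular. The second is unimodular exactly when $\bar b$ is a unit. Taking determinants gives the description of the edges.

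Consider the free $R$-submodules $M\subset R[1/p]^2$ with $M[1/p]=R[1/p]^2$, up to multiplication by powers of $p$. Each is determined by its localization at the prime ideal $pR$. So they embed among the vertices of the Bruhat--Tits tree of the $p$-adic valuation on $K$. The neighbors of $M$ are the modules $M^\varphi$, so every vertex of the tree occurs.

Every simplex of $C(R[1/p])$ lies in some $C(M)$. The modules $M$ for which $C(M)$ contains a given edge $(Ke,Ke')$ form the geodesic line with ends $Ke$ and $Ke'$. For a vertex we get a union of lines with a common end, and for a triangle an intersection of lines. In every case we get a subtree. Build $C(R[1/p])$ by adding the complexes $C(M)$ in order of distance from $R^2$. Each new complex then meets the earlier ones in $C(M)\cap C(M^\varphi)$, where $M^\varphi$ is the neighbor of $M$ toward $R^2$. Both assertions follow.
\end{proof}

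The following is known from work of Morita; see \cite[Example 6.13]{hutchinson}.

\begin{cor}\label{constants}
The complex $C(\zz[1/n!])$ is $1$-connected for all $n\ge1$.
\end{cor}

\begin{proof}
The complex $C(\zz)$ is the Farey triangulation. Suppose the claim holds for $A=\zz[1/(p-1)!]$. The graph $C(M)\cap C(M^\varphi)$ contains every vertex of $C(M)$. If it omits the edge $(0,\infty)$, then one of the units $1,\dots,p-1$ reduces to $\varphi$ and is joined in it to both $0$ and $\infty$. So the graph is connected, and Lemma \ref{tree}(1) applies.
\end{proof}

\section{Small Primes}\label{small}

In this section $p\ge5$ is prime and $A=\zz[1/(p-1)!]$. Every nonzero integer between $-p$ and $p$ is a unit of $A$. Dirichlet's approximation theorem gives the following.
\begin{equation}\label{dirichlet}
\parbox{0.85\textwidth}{If $1<q<p$ and $\theta\in\fp^\times$, there are integers $k,l$ with $0<l<q$, $0<|k|<p/q$ and $k\equiv l\theta\pmod p$.}
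\end{equation}
Each of the integers $2,\dots,p-1$ is adjacent to $0$, $1$ and $\infty$. Hence:
\begin{equation}\label{cone}
\parbox{0.85\textwidth}{Given an edge or triangle of $C(A)$, every point of $\zp^1(\fp)$ other than the residues of its vertices lifts to a vertex adjacent to all of them.}
\end{equation}

\begin{lemma}\label{units}
Let $\theta_1\ne\theta_2$ lie in $\fp^\times$. The units of $A$ with residue $\theta_1$ or $\theta_2$ span a connected subgraph of $C(A)$.
\end{lemma}

\begin{proof}
Let $U=\ker(A^\times\to\fp^\times)$. It acts on the graph by multiplication, transitively on the vertices of each residue. Let $U'$ be the subgroup of those $u$ for which $x$ and $ux$ are connected for one, and hence every, $x$ of residue $\theta_1$.

Given $0<a<p$, choose $b\equiv a\theta_2/\theta_1$ with $a-p<b<a$. Then $b$ is a unit adjacent to both $a$ and $a-p$. Multiplying by a unit, we see that the graph has edges and that $(a-p)/a\in U'$. It remains to prove that $U'=U$.

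Let $\chi:A^\times\to A^\times/U'$ be the projection. Define $\bar\chi$ on $\fp^\times$ by applying $\chi$ to either representative between $-p$ and $p$. We show by induction on $q$ that $\bar\chi(q\theta)=\chi(q)\bar\chi(\theta)$ for $1\le q<p$ and all $\theta$. For $q>1$, take $k,l$ from \eqref{dirichlet}. Then
$$\chi(l)\bar\chi(q\theta)=\bar\chi(lq\theta)=\chi(qk)=\chi(q)\bar\chi(l\theta)=\chi(q)\chi(l)\bar\chi(\theta).$$
So $\bar\chi$ is a homomorphism. The integers between $-p$ and $p$ other than $0$ generate $A^\times$, so $\chi$ factors through $\fp^\times$, and $U'=U$.
\end{proof}

\begin{lemma}\label{affine}
For $\Theta\subset\fp$, let $A_\Theta$ be the full subcomplex of $C(A)$ on the $x\in A$ with $\bar x\in\Theta$. It is connected if $|\Theta|\ge2$, and $1$-connected if $|\Theta|\ge3$.
\end{lemma}

\begin{proof}
For a unit $u>0$, call an edge {\em $u$-short} if its endpoints differ by $ku$ for an integer $k$ with $0<|k|<p$. The points of $A_\Theta$ in a coset of $u\zz$ form a periodic subset of the real line. If $|\Theta|\ge2$, consecutive points are joined by $u$-short edges. Any two points lie in a common such coset, so $A_\Theta$ is connected.

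Let $|\Theta|\ge3$ and let $\cl$ be a local system. The points of a coset lying between the ends of a $u$-short edge, ends included, are pairwise adjacent. So each coset has a trivialization $\tau_u$ respecting all $u$-short edges. We prove by induction on $q$ that $\tau_u$ restricts to $\tau_{qu}$ for all $u$ and all $2\le q<p$. It follows that the $\tau_u$ fit together to a trivialization of $A_\Theta$ which respects every edge.

Let $q=2$, and rescale so that $u=1$. Let $x<x'<x''$ be consecutive points in a coset of $2\zz$, with gaps $2g$ and $2g'$. Since $|\Theta|\ge3$, we have $g+g'<p$. If $2g<p$, the edge $(x,x')$ is $1$-short. If $2g>p$, put $y=x''-p\in A_\Theta$. Then $y-x=2(g+g')-p$ and $x'-y=p-2g'$ both lie strictly between $0$ and $p$. In either case $\tau_1$ respects $(x,x')$, so it restricts to $\tau_2$.

Let $q\ge3$, and put $B=\zz[1/(q-1)!]$. By induction, the $\tau_{uw}$ with $0<w\in B^\times$ fit together to a trivialization $\sigma_u$ on each coset of $uB$. Rescale so that $qu=1$. Both $\sigma_1$ and $\sigma_{1/q}$ respect the edges whose differences lie in
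$$E=\{kw: k\in\zz,\ 0<|k|<p/q,\ w\in B^\times\}.$$
It suffices to show that these edges connect the points of $A_\Theta$ in each coset of $B$.

Let $\theta\ne0$ be a difference of two elements of $\Theta$. Applying \eqref{dirichlet} to $2^{-j}\theta$ gives elements $b_j=2^jk_j/l_j\in E$ of residue $\theta$, for all $j\ge0$. So every point is joined to a point of each other residue. The $b_j$ are unbounded, so $b_{j+1}\ne b_j$ for some $j$. For this $j$, the integer $2k_{j+1}l_j-k_jl_{j+1}$ is nonzero, divisible by $p$, and less than $3p$ in absolute value. Hence $b_{j+1}-b_j=pw$ with $w\in B^\times$. Going out along $b_{j+1}$ and back along $b_j$ translates a point by $pw$. We may multiply both steps by any negative power of $((q-1)!)^{p-1}$, and the resulting translations generate $pB$. So any two points with the same residue are connected as well.
\end{proof}

\begin{lemma}\label{projective}
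If $\Theta\subset\zp^1(\fp)$ and $|\Theta|\ge3$, then the full subcomplex $C_\Theta\subset C(A)$ on the vertices with residue in $\Theta$ is $1$-connected.
\end{lemma}

\begin{proof}
By Corollary \ref{constants}, it suffices to extend any local system on $C_\Theta$ to $C(A)$. The neighbors in $C_\Theta$ of a vertex $v\notin C_\Theta$ span a $1$-connected complex, by Lemma \ref{affine}. So we can extend to $v$ and the edges joining it to $C_\Theta$. For an edge $(v,v')$ with both ends outside $C_\Theta$, take the composite through a common neighbor in $C_\Theta$. Adjacent choices give the same composite, so all choices do, by Lemma \ref{units}. Every triangle meeting $C_\Theta$ now commutes. The others commute by \eqref{cone}.
\end{proof}

\begin{lemma}\label{tripartite}
Let $X_1,X_2,X_3$ be cosets of $pA$ in $A$ with $X_1+X_2+X_3\ne pA$. In the complete tripartite graph on $X_1\sqcup X_2\sqcup X_3$, fill in the triangles with $x_1+x_2+x_3\in A^\times$. The resulting complex is $1$-connected.
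\end{lemma}

\begin{proof}
Fix a local system. Let $u$ be a unit in $X_1+X_2+X_3$ and put $\delta=pu$. Since $p\pm1$ are even, they are units. So $u-\delta$, $u$, $u+\delta$ are all units. Given $x_1$ and $x_2$, choose $x_3$ with $x_1+x_2+x_3=u-\delta$. Then $x_3$ forms a filled triangle with each side of the square $(x_1,\,x_2,\,x_1+\delta,\,x_2+\delta)$. This square therefore commutes, and the composites from $x_1$ to $x_1+\delta$ through $x_2$ and through $x_3$ agree.

Any two elements of $pA$ are integer multiples of one such $\delta$, because we may divide $u$ by powers of $((p-1)!)^{p-1}$. By subdivision, every square between $X_1$ and $X_2$ commutes. So the local system is trivial on the bipartite graph on $X_1\sqcup X_2$, and by symmetry on that on $X_1\sqcup X_3$. The two trivializations agree on the pairs $(x_1,x_1+\delta)$, hence on all of $X_1$, so they have a common extension. It respects the remaining edges, since each of them lies in a filled triangle.
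\end{proof}

\section{The Euclidean Algorithm}\label{euclid}

Let $A$ and $p$ be as in Section \ref{small}, and let $F=\fp$. In this section we also allow $p=0$ and $A=F=\zq$. Let $a_1,\dots,a_{m-1}\in A$ have unit differences, where $m\ge2$, and put $a_m=\infty$. We call $a_1,\dots,a_m$ the {\em punctures}. They remain distinct modulo $p$. Let
$$R=A[t,(t-a_1)^{-1},\dots,(t-a_{m-1})^{-1}].$$
For $w\in\zz^m$ write $|w|=\sum w_i$. Let $\ve_1,\dots,\ve_m$ be the standard basis, and compare vectors coordinatewise. If $|w|=0$, there is a unit $u_w\in R^\times$ with $\ord_{a_i}u_w=w_i$ for all $i$. It is unique up to $A^\times$, and every unit arises in this way. Put $y_{ij}=u_{\ve_i-\ve_j}$. This is a M\"obius function with a zero at $a_i$ and a pole at $a_j$. Its values at the other punctures are units of $A$ and are distinct modulo $p$.

Fix a free module $M$ of rank two and a vertex $\varphi$ of $C(\bar M)$. The {\em norm} $N(v)$ of a vertex $v$ of $C(M)$ is the number of zeros of $\det(\bar v,\varphi)\in\bar R$ away from the punctures. Zeros are counted with multiplicity over an algebraic closure, and $N(v)=-\infty$ if $\bar v=\varphi$.

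\subsection*{Frames}
Each basis of $M$ determines a copy $V$ of $C(A)$ in $C(M)$, which we call a {\em frame}. Every triangle lies in exactly one frame. In the coordinates given by the basis, $\varphi$ is a rational function $\varphi_V$ over $F$. The {\em degree} of $V$ is the degree of this function.

The frames containing the edge $(0,\infty)$ are the $u_wC(A)$, and their functions are $\varphi/\bar u_w$. Suppose $\varphi\ne0,\infty$. Away from the punctures these functions have $N(0)$ zeros and $N(\infty)$ poles. Their orders at the punctures range over all vectors with sum $N(\infty)-N(0)$. Call an edge {\em level} if its ends have equal norms. We obtain:
\begin{equation}\label{edge}
\parbox{0.85\textwidth}{The least degree of a frame containing an edge is the larger of the norms of its ends. For a level edge, exactly one frame has this degree.}
\end{equation}
This also holds if one end reduces to $\varphi$, since all frames containing it then have degree $0$. Let $C_d\subset C(M)$ consist of the vertices of norm at most $d$, all edges between them, and the triangles whose frames have degree at most $d$.

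Let $V$ have degree $d\ge1$. Its {\em values} are the points $\varphi_V(a_i)\in\zp^1(F)$. We write $e_i(V)$ for the multiplicity with which $\varphi_V$ takes its value at $a_i$. A vertex $s$ of $V$ is {\em special at $i$} if $\bar s=\varphi_V(a_i)$. It is {\em ordinary} if it is special at no $i$. Ordinary vertices have norm $d$, and special vertices have smaller norm. The special vertices and the edges between them form the {\em special graph} of $V$, which lies in $C_{d-1}$.

Given an edge $(s,s')$ of $V$ and indices $i\ne j$, choose coordinates on $V$ with $s=0$ and $s'=\infty$. Define $V(s,i;s',j)$ to be the frame $y_{ij}C(A)$. (This is an elementary transformation of a rank two bundle at $a_i$ and $a_j$.) Counting the zeros of $\varphi_V/\bar y_{ij}$ gives
\begin{equation}\label{move}
\deg V(s,i;s',j)=d+1-[s\text{ special at }i]-[s'\text{ special at }j],
\end{equation}
where a bracket is $1$ if its statement holds and $0$ otherwise.

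Now let $(s_1,s_2,s_3)$ be a triangle of $V$, and let $i_1,i_2,i_3$ be distinct. Let $\lambda$ be the M\"obius function with $\lambda(a_{i_k})=s_k$ for $k=1,2,3$. If the triangle is $(0,1,\infty)$, then $\lambda$ and $1-\lambda$ are units of $R$. Thus:
\begin{equation}\label{tetra}
\parbox{0.85\textwidth}{$\lambda$ is a vertex of $C(M)$ adjacent to $s_1,s_2,s_3$, and the triangle $(s_k,s_l,\lambda)$ lies in $V(s_k,i_k;s_l,i_l)$.}
\end{equation}

\subsection*{Flats}
Fix a vertex $v$ of norm $d\ge1$, and choose coordinates with $v=\infty$. For $x\in R$ put $\nu(x)=(\ord_{a_i}(\varphi-\bar x))_i\in\zz^m$. Then $N(x)=d-|\nu(x)|$. So the neighbors of $v$ of smaller norm form the set
$$D=\{x\in R:|\nu(x)|\ge1\}.$$
For $|w|\le1$, let $R(w)$ be the set of $f\in R$ with $\ord_{a_i}f\ge w_i$ for all $i$. It consists of the functions $g\prod_{i<m}(t-a_i)^{w_i}$ with $g\in A[t]$ of degree at most $-|w|$. So it is free of rank $1-|w|$ over $A$. By the Riemann--Roch theorem on $\zp^1$, there are $x\in R$ with $\nu(x)\ge w$, and they form one coset of $R(w)+pR$.

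A {\em flat of type $w$} at $v$ is a coset of $R(w)$ on which $\nu\ge w$. Its dimension is $1-|w|$, and flats of dimension $1$ and $2$ are called lines and planes. All flats of a given type have the same reduction. Flats of dimension $0$ are points of $D$.

Let $P$ be a flat of type $w$ and positive dimension. Its {\em faces in direction $i$} are the flats of type $w+\ve_i$ contained in it. Choose an origin in $P$. The coefficient of order $w_i$ at $a_i$ is then a linear map $\lambda_i:P\to A$. The faces in direction $i$ are the fibers of $\lambda_i$ over one coset of $pA$. By interpolation, any $\dim P$ or fewer of the $\lambda_i$ are jointly surjective. Hence:
\begin{equation}\label{faces}
\parbox{0.85\textwidth}{Distinct faces in the same direction are disjoint. Any $k\le\dim P$ faces in distinct directions meet in a flat of dimension $\dim P-k$. Every point of $P\cap D$ lies on a face.}
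\end{equation}
In particular, every flat meets $D$.

The neighbors of $v$ in a frame containing it form a coset $x+Au_w$, and the function of the frame is $(\varphi-\bar x)/\bar u_w$. This has degree $d$ exactly when $\nu(x)\ge w$. So the lines correspond to the frames of degree $d$ containing $v$, and we use the same letter for both. The faces of a line $V$ in direction $i$ are its points that are special at $i$. If $V$ has type $w$, it lies in one plane of type $w-\ve_k$. For $i\ne k$, the faces of that plane in direction $i$ are the frames
\begin{equation}\label{neighbors}
V(s,i;v,k),\qquad s\text{ a point of the line }V\text{ that is special at }i.
\end{equation}

\begin{proposition}\label{field}
If $A=\zq$, then $C(R)$ is $1$-connected.
\end{proposition}

\begin{proof}
Fix $\varphi$ and a local system on $C(R)$. We construct by induction a trivialization of $C_d$ respecting all its edges. For $d=0$ this is possible because every other vertex of $C_0$ is adjacent to $\varphi$.

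Let $N(v)=d\ge1$. For each $w$ with $|w|=1$ there is exactly one point $x_w$ of type $w$, and these points exhaust $D$. If $|w|=0$, the points $x_{w+\ve_i}$ and $x_{w+\ve_j}$ lie on a line, so they are equal or adjacent. Thus $D$ is connected, and the trivialization extends to $v$ so as to respect all edges from $v$ to $D$. Finally, a level edge of norm $d$ lies in a frame of degree $d$, and it forms a triangle with any special vertex of that frame. So it is respected too.
\end{proof}

\section{Extending Local Systems}\label{extend}

We keep the notation of Section \ref{euclid}, with $p\ge5$. The heart of the paper is the following.

\begin{proposition}\label{extension}
Let $m\ge4$, and let $\cl$ be a local system on $C(M^\varphi)$. Then its restriction to $C(M)\cap C(M^\varphi)$ extends to $C(M)$.
\end{proposition}

We extend to $C_d$ by induction on $d$. By Lemma \ref{tree}, $C_0$ consists of the given intersection, the level edges of norm $0$, and the triangles in frames of degree $0$. Such a frame $V$ comes from a basis $(e,e')$ with $\bar e$ spanning $\varphi$. The basis $(e,pe')$ gives a frame of $C(M^\varphi)$ with the same vertices. That frame contains every edge of $V$ with an end reducing to $\varphi$, and $\cl$ is trivial on it by Corollary \ref{constants}. Use its trivialization to define $\cl$ on the level edges of $V$. There is no conflict between different frames, by \eqref{edge}, and all triangles of $V$ commute.

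For the rest of the section $d\ge1$, and $\cl$ has been extended to $C_{d-1}$. We first study the special graphs of the frames of degree $d$. We then add the vertices of norm $d$, and finally the level edges.

\begin{lemma}\label{plane}
Let $P$ be a plane at a vertex $v$ of norm $d$, and let $i,j,k$ be distinct.
\begin{enumerate}
\item Let $V_i,V_j,V_k$ be faces in these directions. If the points $x=V_i\cap V_k$ and $x'=V_j\cap V_k$ are adjacent, then they span a triangle of $C_{d-1}$ with $V_i\cap V_j$.
\item Suppose that the reductions of the faces in these three directions have no common point, and that $\cl$ is trivial on the special graph of each of these faces. Then the points of $D$ on these faces have a trivialization respecting all edges between them that lie in one such face.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Apply \eqref{tetra} to the triangle $(x,x',v)$ of $V_k$ and the indices $i,j,k$. By \eqref{neighbors}, the new vertex lies on both $V_i$ and $V_j$. It forms a triangle with $x$ and $x'$ in $V_k(x,i;x',j)$, which has degree $d-1$ by \eqref{move}.

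(2) Any two of $\lambda_i,\lambda_j,\lambda_k$ are coordinates on $P$. After multiplying them by units, we may assume that their sum is zero. The faces are then indexed by three cosets of $pA$, whose sum is not $pA$ by hypothesis. For faces with indices $\alpha_i,\alpha_j,\alpha_k$, we have $\lambda_i(x-x')=\alpha_i+\alpha_j+\alpha_k$. So $x$ and $x'$ are adjacent when this sum is a unit.

Each of these faces has at least two values. By Lemma \ref{affine}, its points in $D$ span a connected graph, which has a unique trivialization respecting the edges. The nerve of the faces is a complete tripartite graph. By (1), its triangles with unit sum commute. Now apply Lemma \ref{tripartite}.
\end{proof}

\begin{lemma}\label{special}
If $V$ has degree $d$ and at least two values, then $\cl$ is trivial on its special graph.
\end{lemma}

\begin{proof}
Suppose first that $V$ has at least three values. The vertices of a special triangle have distinct residues, so they are special at three distinct indices. By \eqref{tetra} and \eqref{move}, the triangle is a face of a tetrahedron whose other faces lie in $C_{d-1}$. Hence it commutes, and Lemma \ref{projective} applies.

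It remains to treat frames with $\varphi_V(a_i)=\varphi_V(a_j)\ne\varphi_V(a_z)$ for some distinct $i,j,z$. Fix these indices and a fourth index $k$. We argue by induction on $e_i(V)+e_j(V)$. We may assume that $V$ has exactly two values. Choose coordinates so that the value at $a_i$ and $a_j$ is $0$ and the value at $a_z$ is $\infty$.

Let $v$ be an ordinary vertex, with residue $c\in\fp^\times$. The function $\rho=\varphi_V/(1-\varphi_V/c)$ expresses $\varphi$ in a coordinate in which $\bar v=\infty$. It is finite at all punctures, vanishes at $a_i$ and $a_j$, and equals $-c$ at $a_z$. Up to a change of coordinate, a frame $V(s,h;v,k)$ as in \eqref{neighbors} has function
$$\rho_h=(\rho-\rho(a_h))/\bar y_{hk}.$$
We claim that, for suitable $c$, the lemma is already known for these frames when $h\in\{i,j,z\}$.

The function $\rho_z$ vanishes at $a_k$ and has distinct nonzero values at $a_i$ and $a_j$. So it has at least three values. The function $\rho_i$ vanishes at $a_j$ and equals $-c/\bar y_{ik}(a_z)\ne0$ at $a_z$. If $e_i(V)>1$, it also vanishes at $a_i$. Its multiplicities at $a_i$ and $a_j$ are then $e_i(V)-1$ and $e_j(V)$, so the induction hypothesis applies. If $e_i(V)=1$, then $\rho_i(a_i)=(\varphi_V/\bar y_{ik})(a_i)$ is nonzero and independent of $c$. In that case $\rho_i$ has at least three values for all but at most one $c$. The same holds for $\rho_j$. As $p-1>2$, a suitable $c$ exists.

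For every $v$ with this residue, consider the plane at $v$ which has $V$ as a face in direction $k$. Modulo $p$, its faces in directions $i$ and $j$ meet $V$ at one point, and those in direction $z$ meet $V$ at another. So Lemma \ref{plane}(2) applies to the directions $i,j,z$ and gives a trivialization $\tau$. An edge between special neighbors of $v$ in $V$ joins a face in direction $i$ to a face in direction $z$. By Lemma \ref{plane}(1), it lies in a commuting triangle whose other two sides are respected by $\tau$. So $\cl$ is trivial on the graph of special neighbors of $v$ in $V$.

We can therefore extend $\cl$, for the purposes of this proof only, from the special graph of $V$ to the subcomplex $C_{\{0,\infty,c\}}\subset V$. It is trivial there by Lemma \ref{projective}.
\end{proof}

\begin{lemma}\label{vertex}
Let $N(v)=d$. Then $D$ has a trivialization respecting every edge between points of $D$ on a common line.
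\end{lemma}

\begin{proof}
Call a line {\em degenerate} if it has only one value. Its points in $D$ are then congruent modulo $p$, so no two are adjacent. If a line is not degenerate, its points in $D$ have a unique trivialization respecting the edges, by Lemmas \ref{special} and \ref{affine}. We shall assign trivializations to the degenerate lines as we go.

Call a flat $P$ {\em good} if all its lines have been given trivializations and these have a common extension to $P\cap D$. Such an extension is unique. Indeed, by \eqref{faces} and induction on dimension, any two points of $P\cap D$ are joined by a chain of lines in $P$ meeting at points of $D$. We need the following observation, which is the usual reason that horospheres in a product of three or more trees are simply connected (compare \cite{stuhler}).
\begin{equation}\label{glue}
\parbox{0.85\textwidth}{Let $Q$ be a flat with $\dim Q\ge3$, and let $J$ be a set of at least three directions. If the faces of $Q$ in these directions are good, then their trivializations have a common extension.}
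\end{equation}
By uniqueness, the trivializations agree on intersections. By \eqref{faces}, any three faces in distinct directions share a point of $D$. So we get a local system on the $2$-skeleton of a join of $|J|$ nonempty discrete sets. This complex is $1$-connected, which proves \eqref{glue}.

Suppose that all planes are good. In a flat of dimension at least two, each line lies in a face. So all flats are good, by \eqref{glue} and induction. Since $R$ is an increasing union of flats, the lemma follows. It remains to treat planes. Call a plane {\em concurrent} if the reductions of its faces in all $m$ directions pass through one point.

\smallskip
\noindent{\em Planes that are not concurrent.} No face of such a plane is degenerate. Consider a triangle in the nerve of the faces. If the reductions of its three faces have no common point, it commutes by Lemma \ref{plane}(2). Otherwise, choose a face in a fourth direction whose reduction misses the common point. This gives a tetrahedron whose other three triangles commute. So we have a local system on the $2$-skeleton of a join of $m$ nonempty discrete sets, and the plane is good.

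\smallskip
\noindent{\em Concurrent planes.} Let $P$ be concurrent of type $w$. Let $S\subset P\cap D$ be the set of points reducing to the common point, and let $\nu$ be the value of $\nu(x)$ on $S$. Then $\nu_h\ge w_h+1$ for all $h$. We proceed by induction on the {\em height}
$$\sum_h(m-h)(\nu_h-w_h).$$
A degenerate line is a face in direction $m$ of exactly one plane, and that plane is concurrent. The line receives its trivialization when that plane is treated.

Each point of $S$ lies on one face of $P$ in each direction, and faces in distinct directions meet in $S$. A point of $P\cap D$ outside $S$ lies on only one face. So it suffices to find a trivialization of $S$ that agrees with those of all the faces.

Let $Q_k$ be the flat of type $w-\ve_k$ containing $P$. For $h\ne k$, its faces in direction $h$ are planes of type $w-\ve_k+\ve_h$, and they cover the faces of $P$ in direction $h$. If $\nu_h=w_h+1$, these planes are not concurrent: modulo $p$, their faces in every direction except $h$ pass through $\bar S$, while those in direction $h$ do not. If $\nu_h\ge w_h+2$, they are concurrent at $\bar S$, and they have smaller height than $P$ when $h<k$. Thus the faces of $Q_k$ in direction $h$ are already good if $h<k$ or $\nu_h=w_h+1$.

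Apply \eqref{glue} to $Q_m$ with $J=\{1,\dots,m-1\}$. This gives a trivialization $\tau$ of $S$ agreeing with the faces of $P$ in all directions other than $m$. If $\nu_m\ge w_m+2$, the faces in direction $m$ are degenerate, and their points in $D$ lie in $S$. We give them the restrictions of $\tau$, and $P$ is good.

If $\nu_m=w_m+1$, apply \eqref{glue} also to $Q_{m-1}$ with $J=\{1,\dots,m-2,m\}$. This gives a trivialization $\tau'$ of $S$ agreeing with the faces in all directions other than $m-1$. Since $m\ge4$, both $\tau$ and $\tau'$ agree with the faces in directions $1$ and $2$. Any two points of $S$ are joined by two such faces meeting in $S$. Hence $\tau=\tau'$, and again $P$ is good.
\end{proof}

Use Lemma \ref{vertex} to define $\cl$ at each vertex $v$ of norm $d$ and on the edges from $v$ to $D$. In a frame of degree $d$, all triangles with at least two special vertices now commute. By \eqref{edge}, the only edges of $C_d$ still to be treated are those joining two ordinary vertices of a frame of degree $d$. Each of them lies in just one such frame.

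Call a frame $V$ of degree $d$ {\em settled} if, for each edge $(v,v')$ between ordinary vertices, the composite $\cl_v\to\cl_s\to\cl_{v'}$ is the same for all special vertices $s$ of $V$ adjacent to both. Such $s$ exist by \eqref{cone}. In a settled frame we assign this composite to the edge. Then all triangles with a special vertex commute, and the others commute by \eqref{cone}. So the next lemma extends $\cl$ to $C_d$ and completes the proof of Proposition \ref{extension}.

\begin{lemma}\label{settled}
Every frame $V$ of degree $d$ is settled.
\end{lemma}

\begin{proof}
Choose coordinates on $V$ in which the edge in question is $(0,\infty)$. Adjacent choices of $s$ give the same composite. So if $V$ has at least two values, it is settled by Lemma \ref{units}.

Suppose $V$ has a single value $c\in\fp^\times$. We use induction on $e_1(V)+e_2(V)$. Put $y=y_{34}$ and $V'=V(0,3;\infty,4)=yC(A)$. This frame has degree $d+1$. Its function $\varphi_V/\bar y$ takes at $a_1,a_2,a_3,a_4$ the four distinct values
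$$c/\bar y(a_1),\quad c/\bar y(a_2),\quad \infty,\quad 0.$$
Let $W=V'(s,i;s',j)$, where $s$ and $s'$ are special in $V'$ at $i$ and $j$, and $\{i,j\}$ is a subset of $\{1,2,3,4\}$ other than $\{3,4\}$. By \eqref{move}, $W$ has degree $d$. We claim that $W$ is settled.

To see this, follow the constant function $c$, together with $\varphi_V$, through the changes of coordinate from $V$ to $V'$ to $W$. The order of contact of two rational functions at a point is unchanged by constant M\"obius transformations of the target. Dividing both by $\bar y_{ij}$ changes it only at $a_i$ and $a_j$. At $a_i$ it drops by one if both functions vanish, and rises by one if neither does. The same holds at $a_j$, with poles in place of zeros. Our two functions begin with contact $e_h(V)$ at $a_h$, and they have the same values at all punctures in $V'$. So in $W$ their contact at $a_h$ is
$$e_h(V)+[h\in\{3,4\}]-[h\in\{i,j\}].$$
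The function $c$ has degree one in $V'$, and it becomes constant in $W$. The contact at $a_3$ is positive, so this constant is $\varphi_W(a_3)$. If $W$ has only one value, it follows that $e_1(W)+e_2(W)<e_1(V)+e_2(V)$. So $W$ is settled in all cases, and its triangles commute.

For each $u\in A^\times$ such that $uy$ is special in $V'$ at $1$ or $2$, let $T(u)$ be the composite $\cl_0\to\cl_{uy}\to\cl_\infty$. It is defined because both edges lie in frames $W$ as above. Let $u$ and $u'$ be adjacent, with $uy$ special at $1$ and $u'y$ special at $2$. Apply \eqref{tetra} in $V'$ to the triangle $(0,uy,u'y)$ with indices $4,1,2$, and to the triangle $(\infty,uy,u'y)$ with indices $3,1,2$. In each case the other three faces of the tetrahedron lie in frames $W$. So both triangles commute, and $T(u)=T(u')$. By Lemma \ref{units}, $T$ is constant.

Finally, let $s\in A^\times$ be special in $V$, and put $u=s/y(a_1)$. Then $uy$ is special in $V'$ at $1$. Applying \eqref{tetra} to $(0,\infty,uy)$ with indices $4,3,1$ produces the vertex $s$. The triangles $(0,s,uy)$ and $(\infty,s,uy)$ lie in frames $W$, so they commute. The composite $\cl_0\to\cl_s\to\cl_\infty$ therefore equals $T(u)$, and it does not depend on $s$.
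\end{proof}

\section{Finite Presentation and Homology}\label{finite}

We can now prove the main result.

\begin{theorem}\label{main}
Let $n\ge3$ and $r\ge3$. Let $a_1,\dots,a_r\in\zz[1/n!]$ have unit differences, and put $R=\zz[1/n!][t,(t-a_1)^{-1},\dots,(t-a_r)^{-1}]$. Then $SL_2(R)$ is finitely presented. It is generated by elementary matrices, and $K_2(2,R)$ is generated by Steinberg symbols.
\end{theorem}

\begin{cor}\label{embed}
Let $R_0\subset\zq(t)$ be a subring generated by finitely many functions whose poles lie in $\zp^1(\zq)$. Then $SL_2(R_0)$ is contained in a finitely presented subgroup of $SL_2(\zq(t))$.
\end{cor}

\begin{proof}
Choose at least three rational numbers $a_i$, including all the finite poles of the generators. For large $n$, the ring $R$ of Theorem \ref{main} is defined and contains $R_0$.
\end{proof}

\begin{cor}\label{homology}
For $R$ as in Theorem \ref{main}, the group $H_1(SL_2(R);\zz)$ is zero and $H_2(SL_2(R);\zz)$ is finitely generated.
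\end{cor}

\begin{proof}
Conjugation by $\operatorname{diag}(2,1/2)$ multiplies upper elementary matrices by $4$, and $3$ is a unit. So every elementary matrix is a commutator. The second claim holds for any finitely presented group.
\end{proof}

\noindent{\em Proof of Theorem \ref{main}}. Let $p\ge5$ be the least prime greater than $n$, so that $\zz[1/n!]=\zz[1/(p-1)!]$. There are $m=r+1\ge4$ punctures. By Proposition \ref{extension} and Lemma \ref{tree}(2), every local system on $C(R)$ extends to $C(R[1/p])$. The ring $R[1/p]$ has the same form as $R$, with $p$ in place of $n$. Continuing through all the primes, we extend the local system to the union $C(R\otimes\zq)$. It is trivial there by Proposition \ref{field}. Hence $C(R)$ is $1$-connected.

For any commutative ring $R$, the complex $C(R)$ is connected if and only if $SL_2(R)$ is generated by elementary matrices. Its fundamental group at $\infty$ is the quotient of $K_2(2,R)$ by the subgroup generated by the Steinberg symbols \cite{hutchinson}. This proves the last sentence of the theorem.

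The group $G=GL_2(R)/R^\times$ acts on $C(R)$ with one orbit of simplices in each dimension. The stabilizer of a vertex is $R\rtimes R^\times$. The stabilizer of an edge is $R^\times\rtimes\zz/2$, which is finitely generated. By Brown \cite[Theorem 4]{brown}, a group acting on a $1$-connected complex is finitely presented if the $2$-skeleton has finitely many orbits of cells, the vertex stabilizers are finitely presented, and the edge stabilizers are finitely generated. The map $SL_2(R)\to G$ has finite kernel and finite cokernel $R^\times/(R^\times)^2$. So it remains to show that $R\rtimes R^\times$ is finitely presented.

The units span $R$ additively, so $R$ is a cyclic $\zz[R^\times]$-module. By Bieri and Strebel \cite{bieri}, it suffices to show the following. For each nonzero homomorphism $\chi:R^\times\to{\mathbb R}$, after possibly replacing $\chi$ by $-\chi$, the module $R$ is finitely generated over the monoid ring of $\{u:\chi(u)\ge0\}$. For this it is enough to write $1$ as an integral combination of units with $\chi>0$. Iterating that relation then writes every unit as an integral combination of units with $\chi\ge0$.

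If $\chi(q)\ne0$ for some prime $q\le n$, we may assume $\chi(q)<0$, and we use $1=q\cdot q^{-1}$. Otherwise $\chi$ vanishes on $\zz[1/n!]^\times$ and is not constant on $\{1,t-a_1,\dots,t-a_r\}$. After a change of sign, this set has three distinct elements $z,z',z''$ with $\chi(z)<\chi(z')$ and $\chi(z)<\chi(z'')$. We have $z=\alpha z'+\beta z''$ with $\alpha,\beta\in\zz[1/n!]^\times$, and $1=\alpha z'/z+\beta z''/z$ is the required relation. \hfill$\qed$

\section{Remarks}\label{remarks}

Theorem \ref{main} and Stuhler's results over finite fields suggest the following.

\begin{conj}
Fix $r\ge1$ distinct rational numbers $a_1,\dots,a_r$. For all large $n$, the group $SL_2(\zz[1/n!][t,(t-a_1)^{-1},\dots,(t-a_r)^{-1}])$ is of type ${\rm F}_r$.
\end{conj}

This would be a positive counterpart to the question of Bux and Wortman \cite{bux} about $m$-place rings, where the expected failure is in degree $m=r+1$.

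Our argument does not give finite presentation for $r=2$, although the upper triangular subgroup is already finitely presented in that case. A fourth puncture is used in each of Lemmas \ref{special}, \ref{vertex} and \ref{settled}. Each time, it allows us to move away from a frame in which $\varphi$ takes the same value at too many punctures. With three punctures we have no substitute for this move.

The arithmetic of $\zq$ enters through Corollary \ref{constants} and the elementary facts of Section \ref{small}. It would be interesting to have versions of these for rings of $S$-integers in number fields, since they should remove the restriction on the poles in Corollary \ref{embed}.

\end{document}
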